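\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Chebotarev error term in families of Galois extensions,
without linear independence or bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli and Jouve bounded the variance of the error term in the Chebotarev
density theorem from above in terms of multiplicities of zeros of Artin
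$L$-functions, and from below under a linear independence hypothesis. Assuming
only the Riemann hypothesis for the Dedekind zeta function, we determine the
order of magnitude of this variance for almost every field in a family with
fixed Galois group, for all class functions at once. The families include the
specializations of any Galois extension of $\Q(T_1,\dots,T_r)$. We also
determine the order of the mean square over every initial range of $x$ beyond
an arbitrarily slowly growing threshold. For an arbitrary field, we replace the
square of the multiplicity in the upper bound by its first power, and we give an
explicit lower bound free of linear independence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and perspective}

Let $L/K$ be a Galois extension of number fields with $L/\Q$ Galois, and let
$t$ be a class function on $\Gal(L/K)$ with mean value $\widehat t(1)$. Write
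$\pi(x;L/K,t)$ for the sum of $t(\mathrm{Frob}_{\mathfrak p})$ over the
unramified prime ideals of $K$ of norm at most $x$. The normalized error term in
the Chebotarev density theorem is
\[
E(y;L/K,t):=ye^{-y/2}\big(\pi(e^y;L/K,t)-\widehat t(1)\,\mathrm{Li}(e^y)\big)
\qquad(y\ge\log2).
\]
Conditional pointwise bounds for it are due to Lagarias--Odlyzko~\cite{LO},
Serre~\cite{Se}, Murty--Murty--Saradha~\cite{MMS} and Bella\"iche~\cite{Be}.
Its typical size is the subject of the main theorem of Fiorilli and
Jouve~\cite[Theorem 2.1]{FJ}, which estimates the variance $\sigma^2_{L/K,t}$
of its limiting distribution.

Let $G=\Gal(L/\Q)$, let $t^+$ be the class function on $G$ induced by $t$, and
let $A(\chi)$ be the Artin conductor. Put
\[
V(t^+):=\sum_{\chi\in\Irr(G)}|\widehat{t^+}(\chi)|^2\log(A(\chi)+2).
\]
Under the Riemann hypothesis (GRH) and Artin's conjecture (AC), Fiorilli and
Jouve prove that
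\begin{equation}\label{eq:FJ}
\sigma^2_{L/K,t}\ll m_L^2\,V(t^+),\qquad\text{and, under LI,}\qquad
\sigma^2_{L/K,t}\gg V(t^+).
\end{equation}
Here $m_L$ is the largest multiplicity, up to a certain height, of a nonreal
zero of the product of the relevant Artin $L$-functions, and LI is the linear
independence over $\Q$ of their positive ordinates. This is
\cite[Proposition 4.6]{FJ}; the corresponding bounds of
\cite[Theorem 2.1]{FJ} come from estimating $A(\chi)$.

Proofs of GRH and AC have recently been announced; see
Liu~\cite[Theorem 1.1]{Liu} and the account given there of the work of OpenAI
and of Alp\"oge and a collaborator. They leave both $m_L$ and LI in
\eqref{eq:FJ}. With no hypothesis on multiplicities and with $G$ and $t$ fixed,
\cite{FJ} gives $\sigma^2_{L/K,t}\ll(\log d_L)^2$, where $d_L$ is the absolute
discriminant. The standard GRH bound on multiplicities saves a further
$\log\log d_L$, whereas the expected order is $\log d_L$. In the other
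direction, de la Bret\`eche, Fiorilli and Jouve~\cite{BFJ} dispense with LI, for
a smoothed error term, when $\widehat{t^+}\ge0$. That condition excludes every
race between two nonidentity classes, for which
$\sum_\chi\chi(1)\widehat{t^+}(\chi)=t^+(1)=0$.

We remove both hypotheses for almost all fields in a family, with no condition
on $t$. The following special case illustrates the results.

\begin{theorem}\label{th:intro}
Fix $n\ge2$. For all but $o(N^n)$ of the monic integer polynomials of degree
$n$ with coefficients in $[-N,N]$, the splitting field $L$ has group $S_n$ and
has the following property. Suppose that $\zeta_L$ satisfies the Riemann
hypothesis, let $C_1\ne C_2$ be conjugacy classes, and let
$t=\frac{n!}{|C_1|}1_{C_1}-\frac{n!}{|C_2|}1_{C_2}$. Then
$\sigma^2_{L/\Q,t}\asymp_n\log d_L$, and
\[
\frac1Y\int_{\log 2}^Y|E(y;L/\Q,t)|^2\,dy\asymp_n\min(Y,\log d_L)
\qquad\text{for every }Y\ge\log\log N.
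\]
\end{theorem}

The estimates \eqref{eq:FJ} concern only the limit $Y\to\infty$, so they give no
information on the last display, even under LI.

The proofs draw on several classical ideas. Bounding multiplicities through the
mean square of a sum over primes goes back to Montgomery~\cite{Mo}. Showing that
the zeros of different $L$-functions cannot cancel, through the size of such a
sum, is the principle behind the work of Fujii~\cite{Fu} and
Bombieri--Perelli~\cite{BP} on distinct zeros. We use both ideas at bounded
height, where the variance is concentrated. For finite $Y$ there is a further
obstacle: zeros closer than $1/Y$ may cancel, and nothing is known about their
spacing. We overcome it with an inequality for exponential sums that requires no
spacing (Lemma~\ref{lem:key}). Its proof uses a Blaschke product, as in the
M\"untz--Sz\'asz theory.

The results are stated in \S\ref{s:results}. The analytic tools are collected
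in \S\ref{s:zeros} and the probabilistic ones in \S\ref{s:prob}. We treat
arbitrary extensions in \S\ref{s:every}, general families in \S\ref{s:main},
and explicit families in \S\ref{s:explicit}.

\subsection{Assumptions and notation}

Throughout, $L/\Q$ is Galois with group $G$. For a class function $t$ on $G$ we
put $\widehat t(\chi)=|G|^{-1}\sum_gt(g)\overline{\chi(g)}$,
$\|t\|^2=\sum_\chi|\widehat t(\chi)|^2$ and $\|t\|_\infty=\max|t|$. We write
$w(\tau)=(1+\tau^2)^{-1}$.

\begin{itemize}
\item[\textbf{(GRH)}] The nontrivial zeros of $\zeta_L$ have real part
$\frac12$.
\item[\textbf{(AC)}] $L(s,\chi)$ is entire for every nontrivial
$\chi\in\Irr(G)$.
\end{itemize}
We keep these as explicit hypotheses. Granting \cite[Theorem 1.1]{Liu}, all our
results are unconditional. AC is used only in Theorem~\ref{th:every}(2).

To define our families, fix a finite group $G$, a normal subgroup $G_0$, and a
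number field $L_0$ that is Galois over $\Q$ with group $G/G_0$. The basic case
is $G_0=G$ and $L_0=\Q$. For each large $N$, let $\mathcal F_N$ be a finite
nonempty multiset of Galois number fields $L\supseteq L_0$. Each comes with an
identification $\Gal(L/\Q)=G$ compatible with restriction to $L_0$, and with a
positive integer $D_L\le N^{O(1)}$ divisible by every prime ramified in $L$.
Put $s_p(L)=*$ if $p\mid D_L$, and otherwise let $s_p(L)$ be the Frobenius class
of $p$. The family is \emph{admissible} if there are $\kappa\in(0,1)$ and
independent random variables $X_p$, whose values are conjugacy classes or $*$,
with the following properties.

\begin{itemize}
\item[\textbf{(F1)}] For squarefree $q\le N^\kappa$ and any symbols
$(c_p)_{p\mid q}$, the proportion of $L\in\mathcal F_N$ with $s_p(L)=c_p$ for all
$p\mid q$ is $\prod_{p\mid q}\PP(X_p=c_p)+O(N^{-\kappa})$.
\item[\textbf{(F2)}] We have $\PP(X_p=*)\ll1/p$. If $p$ is unramified in $L_0$,
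with a Frobenius element $\varphi_pG_0\in G/G_0$, then for each class $C$,
\[
\PP(X_p=C)=|C\cap\varphi_pG_0|/|G_0|+O(p^{-1/2}).
\]
\end{itemize}

\section{Statement of results}\label{s:results}

\subsection{General families}

In the next two theorems the implied constants depend only on the family and on
$B$.

\begin{theorem}\label{th:var}
Fix an admissible family and $B>0$. Outside a subset of $\mathcal F_N$ of
proportion $O((\log N)^{-B})$, every $L$ satisfying GRH has
\[
\sigma^2_{L/K,t}\asymp
\sum_{\chi\in\Irr(G)}|\widehat{t^+}(\chi)|^2\log(A(\chi)+2)
\]
for all subfields $K\subseteq L$ and all complex class functions $t$ on
$\Gal(L/K)$. Moreover $\log(A(\chi)+2)\asymp\log N$ for each $\chi\in\Irr(G)$
that does not factor through $G/G_0$.
\end{theorem}

When $G_0=G$ and $\widehat t(1)=0$, the variance is therefore of order
$\log(\mathrm{rd}_L+2)\sum_\chi\chi(1)|\widehat{t^+}(\chi)|^2$, where
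$\mathrm{rd}_L=d_L^{1/|G|}$. In \cite[Theorem 2.1]{FJ} this order is obtained
under AC, GRH, LI and a hypothesis on character ratios.

\begin{theorem}\label{th:finite}
Fix an admissible family and $B>0$, and let $2\le Y_0\le\log N$. Outside a
subset of $\mathcal F_N$ of proportion $O(Y_0^{-B})$, every $L$ satisfying GRH
has
\[
\frac1Y\int_{\log2}^Y|E(y;L/\Q,t)|^2\,dy\asymp
\sum_{\chi\in\Irr(G)}|\widehat t(\chi)|^2\min\big(Y,\log(A(\chi)+2)\big)
\]
for all $Y\ge Y_0$ and all complex class functions $t$ on $G$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:finite} is false without an exceptional set. Let
$L=\Q(\sqrt a)$, with $a$ a nonsquare congruent to $1$ modulo
$8\prod_{p\le e^Y}p$, and let $t$ be the nontrivial character. All primes up to
$e^Y$ split, so the left side has order $e^Y/Y$, while the right side is at most
$Y$. A related phenomenon for primes in progressions is studied in \cite{FM}.
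\end{remark}

\subsection{Arbitrary Galois extensions}

The following bounds hold for every field, with absolute constants.

\begin{theorem}\label{th:every}
Let $L/\Q$ be Galois and satisfy GRH, let $K\subseteq L$, and let $t$ be a class
function on $\Gal(L/K)$.
\begin{enumerate}
\item We have $\sigma^2_{L/K,t}\gg\|t^+\|_\infty^2\,(\log(d_L+2))^{-5}$.
\item Assume AC, and put $T_L=\log(\mathrm{rd}_L+2)\sum_{\chi\in\Irr(G)}\chi(1)$.
Let $m^*\ge1$ bound the multiplicities of the zeros of
$\prod_{\widehat{t^+}(\chi)\ne0}L(s,\chi)$ with $0<|\Im s|\le T_L(\log T_L)^2$.
Then $\sigma^2_{L/K,t}\ll m^*\,V(t^+)$.
\end{enumerate}
\end{theorem}

Compared with \cite[Theorem 2.1]{FJ}, part (2) lowers the exponent of the
multiplicity from $2$ to $1$. It also lowers the height, which there is
$(T_L\log T_L)^2$.

\subsection{Explicit families}

\begin{proposition}\label{prop:families}
The following families are admissible.
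\begin{enumerate}
\item For any finite Galois extension $\mathcal L/\Q(T_1,\dots,T_r)$ with group
$G$, its unramified specializations at the points of $\Z^r\cap[-N,N]^r$ that are
fields with group $G$. Here $L_0$ is the algebraic closure of $\Q$ in
$\mathcal L$.
\item For $n\in\{3,4,5\}$, the Galois closures of the $S_n$-fields of degree $n$
and absolute discriminant less than $N$.
\end{enumerate}
\end{proposition}

Theorem~\ref{th:intro} follows by taking the generic polynomial in (1) and
$Y_0=\log\log N$. Since $B$ is arbitrary, Theorem~\ref{th:var} also holds for
almost all \emph{prime} values of the parameters. This covers the fields
$\Q(\sqrt{p_1},\dots,\sqrt{p_r})$ and $\Q(\zeta_q,p^{1/q})$ considered in
\cite{FJ}, for fixed $r$ and $q$.

Our last result concerns groups of unbounded order. Let $K_d$ be the Hilbert
class field of $\Q(\sqrt d)$, and let $h(d)$ be the class number.
In \cite[Theorem 1.1]{FJ}, the variance for the identity class is shown to be
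$\asymp h(d)^{-1}\log|d|$ if multiplicities are bounded. On average over the
classes no such hypothesis is needed. This is an analogue of a result of Hooley
on primes in progressions, for which see the discussion in \cite{Fi}.

\begin{theorem}\label{th:hilbert}
For every fundamental discriminant $d\le-4$ such that $K_d$ satisfies GRH, we
have, with absolute constants,
\[
\frac1{h(d)}\sum_{\mathfrak a}\sigma^2_{K_d/\Q(\sqrt d),1_{\mathfrak a}}
\asymp\frac{\log|d|}{h(d)},
\]
where $\mathfrak a$ runs over the ideal classes.
\end{theorem}

\begin{remark}
One would like to have $\sigma^2_{L/K,t}\asymp V(t^+)$ for every $L$, with
absolute constants, as LI predicts. We do not prove this.
Theorem~\ref{th:var} allows an exceptional set and its constants depend on the
family, and Theorem~\ref{th:hilbert} does not settle the case of the identity
class.
\end{remark}

\section{Frobenius elements and sums over zeros}\label{s:zeros}

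In this section all implied constants are absolute. We fix three weights.
\begin{itemize}
\item $\phi_1\in C_c^\infty(-1,1)$ is real and even, and
$\Phi(u):=\int\phi_1(y)e^{iuy}dy$ is nonnegative, and at least $1$ on $[-1,1]$.
One may take a large multiple of the convolution square of an even nonnegative
bump function on $(-\frac12,\frac12)$.
\item $\phi_2\in C_c^\infty(\frac12,1)$ is nonnegative and not identically zero.
\item $\phi_3$ is the indicator function of $[0,1]$.
\end{itemize}

\subsection{Two inequalities for exponential sums}

Let $f(y)=\sum_{\gamma\in\Gamma}c_\gamma e^{i\gamma y}$, where $\Gamma\subset\R$
is finite. The first inequality is a form of Gallagher's lemma~\cite{Ga}.

\begin{lemma}\label{lem:gal}
For $H\ge1$ and $U\in\R$,
\[
\sum_\gamma|c_\gamma|^2+\frac1H\int_U^{U+H}|f(y)|^2dy\ll
H\int_\R\Big(\sum_{|\gamma-\tau|\le1/H}|c_\gamma|\Big)^2d\tau .
\]
\end{lemma}

\begin{proof}
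For the first term, keep the diagonal terms on the right. For the second, the
function $\tau\mapsto\sum_{|\gamma-\tau|\le1/H}c_\gamma e^{i\gamma U}$ has
Fourier transform $f(U+y)\cdot2\sin(y/H)/y$. The last factor is at least $1/H$
for $0<y\le H$, so the bound follows from Plancherel's theorem.
\end{proof}

For $H\ge1$ and locally square-integrable $g$, define the seminorm
\[
\I_H(g):=\int_{-1}^1\Big|\int_0^\infty g(y)\phi_2(y/H)e^{-i\tau y}dy\Big|\,d\tau .
\]
Cauchy--Schwarz and Plancherel give the first of the following bounds, and the
decay of the Fourier transform of $\phi_2$ gives the second:
\begin{equation}\label{eq:I}
\I_H(g)\ll\Big(\int_{H/2}^H|g|^2\Big)^{1/2},\qquad
\I_H(f)\ll\sum_\gamma|c_\gamma|w(\gamma).
\end{equation}
The second bound implies $\I_H(f)^2\ll\sum w(\gamma)\cdot\sum|c_\gamma|^2$. The
next lemma replaces $\sum|c_\gamma|^2$ by a mean square over a range of length
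about $1/\alpha$, however close together the frequencies are.

\begin{lemma}\label{lem:key}
For $H\ge1$ and $0<\alpha\le1/H$,
\[
\I_H(f)^2\ll\Big(\sum_{\gamma\in\Gamma}w(\gamma)\Big)\,
\alpha\int_0^\infty|f(y)|^2e^{-2\alpha y}dy .
\]
\end{lemma}

\begin{proof}
There is a measurable function $\epsilon$ with $|\epsilon|\le1$ such that
\[
\I_H(f)=\int_0^\infty f(y)e^{-\alpha y}u(y)\,dy,\qquad
u(y):=e^{\alpha y}\phi_2(y/H)\int_{-1}^1\epsilon(\tau)e^{-i\tau y}d\tau .
\]
In terms of the Laplace transform $\widetilde u(s)=\int_0^\infty u(y)e^{-sy}dy$,
this reads $\I_H(f)=\sum_\gamma c_\gamma\widetilde u(\alpha-i\gamma)$. Since
$\alpha H\le1$, the function $z\mapsto e^{\alpha Hz}\phi_2(z)$ and its first two
derivatives are $O(1)$. Hence, for real $v$,
\[
\widetilde u(iv)\ll\int_{-1}^1\frac{H\,d\tau}{1+H^2(v+\tau)^2}\ll w(v).
\]

Consider the Blaschke product
\[
\mathcal B(s)=\lambda\prod_{\gamma\in\Gamma}
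\frac{s-\alpha+i\gamma}{s+\alpha+i\gamma},
\]
where $|\lambda|=1$ is chosen so that $\mathcal B(1)\ge0$. It is holomorphic and
bounded on $\Re s\ge0$, has modulus $1$ on the imaginary axis, and vanishes at
each $\alpha-i\gamma$. Thus $(1-\mathcal B)\widetilde u$ lies in the Hardy space
$H^2$ of the right half-plane. By the Paley--Wiener theorem it is the Laplace
transform of some $u_1\in L^2(0,\infty)$. It agrees with $\widetilde u$ at each
$\alpha-i\gamma$, so
\begin{equation}\label{eq:u1}
\I_H(f)=\int_0^\infty f(y)e^{-\alpha y}u_1(y)\,dy .
\end{equation}

On the imaginary axis, $|1-\mathcal B|^2=2-2\Re\mathcal B$. Plancherel's theorem
and the Poisson integral formula therefore give
\[
\int_0^\infty|u_1|^2\ll\int_\R\big(1-\Re\mathcal B(iv)\big)w(v)\,dv
=\pi\big(1-\mathcal B(1)\big).
\]
Finally,
\[
1-\mathcal B(1)\le1-\mathcal B(1)^2
=1-\prod_{\gamma\in\Gamma}\Big(1-\frac{4\alpha}{(1+\alpha)^2+\gamma^2}\Big)
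\le4\alpha\sum_{\gamma\in\Gamma}w(\gamma).
\]
The lemma follows by applying Cauchy--Schwarz to \eqref{eq:u1}.
\end{proof}

\subsection{Explicit formulas}

Assume GRH for $L$. For a class function $t$ on $G$ and $\gamma\in\R$, put
\[
m(\gamma)=\ord_{s=\frac12+i\gamma}\zeta_L(s),\qquad
m_t(\gamma)=\sum_{\chi\in\Irr(G)}\widehat t(\chi)
\ord_{s=\frac12+i\gamma}L(s,\chi).
\]
Sums over $\gamma$ are taken without multiplicity. By
\cite[Proposition 5.7]{IK} and Minkowski's bound $|G|\ll\log(d_L+2)$,
\begin{equation}\label{eq:count}
\sum_{|\gamma-\tau|\le1}m(\gamma)\ll\log(d_L+2)\log(|\tau|+2).
\end{equation}
Let $\Lambda_t(p^j)=t(\mathrm{Frob}_p^j)\log p$, averaged over inertia when $p$
ramifies, and let $\Lambda_t$ vanish off the prime powers. Define
\[
Z_t(y):=-\sum_\gamma\frac{m_t(\gamma)}{\frac12+i\gamma}\,e^{i\gamma y}.
\]

\begin{lemma}\label{lem:explicit}
We have $|m_t(\gamma)|\le\|t\|_\infty m(\gamma)$. For almost all $y>0$,
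\begin{equation}\label{eq:explicit}
\sum_{n\le e^y}\Lambda_t(n)=\widehat t(1)e^y+e^{y/2}Z_t(y)-b-r_0y
+\sum_{j\ge1}\frac{r_j}je^{-jy},
\end{equation}
where $|r_j|\le2\|t\|_\infty$ and $b\ll\|t\|_\infty\log(d_L+2)$.
\end{lemma}

\begin{proof}
We use Deuring's reduction. If $g$ lies in the class $C$, then
$\frac{|G|}{|C|}1_C$ is induced from $\sum_\xi\overline{\xi(g)}\xi$, where $\xi$
runs over the characters of the cyclic group $\langle g\rangle$. The $L(s,\xi)$
are Hecke $L$-functions whose product is $\zeta_L$. Writing $t=\sum_Ct(C)1_C$
gives the first claim.

Formula \eqref{eq:explicit} is the corresponding linear combination of the
classical explicit formulas for the $L(s,\xi)$; see \cite{LO}. In it,
$r_j=\sum_\chi\widehat t(\chi)\ord_{s=-j}L(s,\chi)$. By the functional equation,
this is $\frac12(t(1)+(-1)^jt(c))$ for $j\ge1$, where $c$ is a complex
conjugation. For $j=0$ one subtracts $\widehat t(1)$ from this expression.

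The number $b$ is the same linear combination of the constant terms of
$\frac{L'}L(s,\xi)$ at $s=0$. Under GRH, the partial fraction expansion gives
$\frac{L'}L(s,\xi)\ll\log A(\xi)+[G:\langle g\rangle]$ on $|s|=\frac14$, and
this bounds the constant term. The sum of these bounds over $\xi$ is
$\log d_L+|G|$.
\end{proof}

By \eqref{eq:count} and Lemma~\ref{lem:gal} with $H=1$, the series $Z_t$
converges in $L^2(U,U+1)$ uniformly in $U$. Hence Lemmas~\ref{lem:gal} and
\ref{lem:key} and the bounds \eqref{eq:I} remain valid for $Z_t$ plus a
constant. The variance is given by Parseval's formula
(see \cite[Proposition 3.18]{FJ}, and also \cite{De}):
\begin{equation}\label{eq:sigma}
\sigma^2_{L/K,t}=\sigma(t^+)^2,\qquad\text{where}\quad
\sigma(t)^2:=\sum_{\gamma\ne0}\frac{|m_t(\gamma)|^2}{\frac14+\gamma^2}.
\end{equation}
So it suffices to prove Theorems~\ref{th:var} and \ref{th:every} for $K=\Q$.
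Note that $\sigma$ is a seminorm.

\begin{lemma}\label{lem:weil}
Let $\xi$ be a character of $G$ with no trivial constituent. For $H\ge1$ and
$\tau\in\R$,
\[
\sum_\gamma m_\xi(\gamma)\Phi(H(\gamma-\tau))\ll
\frac{\log A(\xi)}H+\xi(1)\log(|\tau|+2)
+\frac1H\Big|\sum_p\frac{\Lambda_\xi(p)}{p^{1/2+i\tau}}
\phi_1\Big(\frac{\log p}H\Big)\Big|.
\]
\end{lemma}

\begin{proof}
Weil's explicit formula \cite[Theorem 5.12]{IK} extends by linearity from Hecke
characters to $\xi$. Apply it to the test function
$H^{-1}\phi_1(y/H)e^{-i\tau y}$. By Stirling's formula, the left side equals
\[
\frac{\phi_1(0)\log A(\xi)}H+O\Big(\frac{\xi(1)\log(|\tau|+2)}H\Big)
-\frac2H\Re\sum_n\frac{\Lambda_\xi(n)}{n^{1/2+i\tau}}
\phi_1\Big(\frac{\log n}H\Big).
\]
The terms $n=p^j$ with $j\ge2$ contribute $O(\xi(1))$.
\end{proof}

\section{Probabilistic bounds}\label{s:prob}

Fix an admissible family and $B>0$; implied constants may depend on them.
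Nothing in this section uses GRH. Let $\mathcal T$ be the span of the
irreducible characters of $G$ that do not factor through $G/G_0$. Equivalently,
$\mathcal T$ consists of the class functions with mean zero on every coset of
$G_0$. For $t\in\mathcal T$ set $t(*)=0$, and define
\[
P_j(\tau)=\frac1H\sum_p\frac{t(s_p(L))\log p}{p^{1/2+i\tau}}
\phi_j\Big(\frac{\log p}H\Big)\quad(j=1,2,3),\qquad
\beta(H)=\sum_{\substack{p\le e^H\\ p\mid D_L}}\frac{\log p}{\sqrt p}.
\]

\begin{proposition}\label{prop:prob}
There is $\delta\in(0,1)$ such that, for $1\le H\le\delta\log N$, all
$L\in\mathcal F_N$ outside a subset of proportion $O(H^{-B})$ satisfy
\begin{equation}\label{eq:good}
\int_\R|P_j|^2w\ll\|t\|^2\quad(j=1,2,3),\qquad
\int_{-1}^1|P_2|\gg\|t\|,\qquad \beta(H)\le H^{1/4}
\end{equation}
simultaneously for all $t\in\mathcal T$.
\end{proposition}

\begin{proof}
We may assume that $H$ is large. Put $k=\lceil4B\rceil$ and
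$\delta=\kappa/(16k)$. For the moment fix $t\in\mathcal T$ with $\|t\|\le2$, one
of the polynomials $P=P_j$, an exponent $a\in\{2,4\}$, and a weight
$v\in\{w,1_{[-1,1]}\}$. Set $J=\int_\R|P|^av$. We write $\E$ for expectation in
the model where each $s_p(L)$ is replaced by $X_p$.

\emph{Step 1: cumulants.} Let $a_p=\log p/(H\sqrt p)$ for $p\le e^H$. Consider a
joint cumulant of $b\le8k$ variables, each of the form $P(\tau)$ or
$\overline{P(\tau)}$, at arbitrary points $\tau$. By independence it is a single
sum over primes.
\begin{itemize}
\item If $b=1$, it is $\ll\sum_pa_pp^{-1/2}\ll1$, because (F2) gives
$\E\,t(X_p)\ll p^{-1/2}$.
\item If $b\ge3$, it is $\ll\sum_pa_p^b\ll H^{-b}$.
\item If $b=2$, it has the form
$c(\tau,\tau')=\sum_pa_p^2c_pp^{\pm i\tau\pm i\tau'}$ with $c_p\ll1$. In
particular it is $O(1)$.
\end{itemize}
In the last case, the identity $\int e^{iu\tau}w(\tau)d\tau=\pi e^{-|u|}$ and
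Chebyshev's bound also give
\begin{equation}\label{eq:edge}
\int_\R|c(\tau,\tau')|^2w(\tau)\,d\tau\ll
\sum_pa_p^2\sum_{p'}\frac{\log p'}{Hp'}\min\Big(\frac p{p'},\frac{p'}p\Big)
\ll\frac1H
\end{equation}
uniformly in $\tau'$, and likewise with $\tau$ and $\tau'$ exchanged. Since all
the cumulants are bounded, $\E J\ll1$.

\emph{Step 2: concentration in the model.} We have
\[
\E(J-\E J)^{2k}=\int_{\R^{2k}}\E\prod_{i=1}^{2k}
\big(|P(\tau_i)|^a-\E|P(\tau_i)|^a\big)\prod_{i=1}^{2k}v(\tau_i)\,d\tau_i .
\]
Arrange the factors $P(\tau_i)$ and $\overline{P(\tau_i)}$ in $2k$ rows of
length $a$. By the moment--cumulant formula and inclusion--exclusion, the inner
expectation is a sum of products of cumulants. The sum runs over those
partitions of the factors in which no row is a union of blocks.

Fix such a partition, and join two rows if some block meets both. The resulting
graph has no isolated vertex, so it contains a forest with at least $k$ edges.
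Assign to each edge of the forest a block meeting both its ends. A block of size
$b$ is assigned to at most $b-1$ edges. So each edge whose block has size at
least $3$ gains a factor $H^{-1}$. Now integrate out the leaves of the forest
one at a time. By \eqref{eq:edge} and Cauchy--Schwarz, each edge whose block has
size $2$ gains a factor $H^{-1/2}$. All other cumulants are bounded. Hence
\[
\E(J-\E J)^{2k}\ll H^{-k/2}.
\]
Also, (F2) gives $\E e^{\beta(H)}\le\prod_p(1+O(p^{-3/2}\log p))\ll1$, so that
$\E\beta(H)^k\ll1$.

\emph{Step 3: transfer to the family.} Each of $(J-\E J)^{2k}$ and $\beta(H)^k$
is a sum of $O(e^{8kH})$ bounded terms. Each term depends on at most $8k$ of the
symbols $s_p(L)$ with $p\le e^H$. Since $e^{8kH}\le N^{\kappa/2}$, (F1) shows
that the averages over $\mathcal F_N$ differ from the model expectations by
$O(N^{-\kappa/2})=O(H^{-k/2})$. By Markov's inequality,
\begin{equation}\label{eq:conc}
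|J-\E J|\le H^{-1/8}\quad\text{and}\quad\beta(H)\le H^{1/4}
\end{equation}
outside a subset of proportion $O(H^{-k/4})=O(H^{-B})$.

\emph{Step 4: all $t$ at once.} Impose \eqref{eq:conc} for all choices of
$j,a,v$, and for the finitely many functions $t=\chi$ and $t=\chi+\omega\chi'$,
where $\chi,\chi'\in\Irr(G)\cap\mathcal T$ and $\omega^4=1$. The triangle
inequality gives $\int|P_j|^aw\ll\|t\|^a$ for every $t\in\mathcal T$. By
polarization,
\[
\int_{-1}^1|P_2|^2=\E\int_{-1}^1|P_2|^2+O(H^{-1/8}\|t\|^2)
\qquad(t\in\mathcal T).
\]
By (F2), the variance of $t(X_p)$ is the mean of $|t|^2$ on $\varphi_pG_0$, up
to $O(\|t\|^2p^{-1/2})$. The Chebotarev theorem for the fixed field $L_0$ and
partial summation then give, as $H\to\infty$,
\[
\E|P_2(\tau)|^2\ge\sum_pa_p^2\,\phi_2\Big(\frac{\log p}H\Big)^2
\operatorname{Var}t(X_p)
=\Big(\int_0^1z\phi_2(z)^2dz+o(1)\Big)\|t\|^2 .
\]
Thus $\int_{-1}^1|P_2|^2\gg\|t\|^2$. H\"older's inequality
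$\int|P_2|^2\le(\int|P_2|)^{2/3}(\int|P_2|^4)^{1/3}$ on $[-1,1]$ now gives
$\int_{-1}^1|P_2|\gg\|t\|$.
\end{proof}

\section{Arbitrary Galois extensions: proof of Theorem~\ref{th:every}}
\label{s:every}

By \eqref{eq:sigma} we may take $K=\Q$.

(1) Under GRH, every conjugacy class is the Frobenius class of an unramified
prime $p\ll(\log(d_L+2))^2$; see \cite[Th\'eor\`eme 5]{Se}. Choose such a $p$
with $|t(\mathrm{Frob}_p)|=\|t\|_\infty$. Fix $\eta\in C_c^\infty(-1,1)$ with
$\eta(0)=1$ and $\int\eta=0$. Put $g(y)=\eta(Mp(y-\log p))$, where $M\ge2$ is a
large absolute constant. Then $g(\log n)=0$ for all integers $n\ne p$.

Differentiate \eqref{eq:explicit} in the sense of distributions, and pair with
$e^{-y/2}g(y)$. This gives
\[
\frac{t(\mathrm{Frob}_p)\log p}{\sqrt p}
=-\sum_\gamma m_t(\gamma)\int g(y)e^{i\gamma y}dy
+O\Big(\frac{\|t\|_\infty}{M\sqrt p}\Big).
\]
For large $M$ the error is at most half the modulus of the left side. The term
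$\gamma=0$ vanishes, and the integral is $\ll p^{-1}(1+|\gamma|/p)^{-3}$. By
Cauchy--Schwarz and \eqref{eq:count},
\[
\|t\|_\infty^2\frac{(\log p)^2}p\ll\sigma(t)^2
\sum_{m(\gamma)>0}\frac{1+\gamma^2}{p^2(1+|\gamma|/p)^6}
\ll\sigma(t)^2\,p\log p\,\log(d_L+2).
\]
The bound on $p$ completes the proof.

(2) Under AC we have $m_\chi\ge0$, and \cite[Lemma 4.1]{FJ} gives
$\chi(1)\ll\log(A(\chi)+2)\ll\chi(1)\log(\mathrm{rd}_L+2)$. By
\cite[Proposition 5.7]{IK}, therefore,
\[
\sum_{|\gamma-\tau|\le1}m_\chi(\gamma)\ll\log(A(\chi)+2)\log(|\tau|+2).
\]
In particular $n(\gamma):=\sum_{\widehat t(\chi)\ne0}m_\chi(\gamma)
\ll T_L\log(|\gamma|+2)$. By Cauchy--Schwarz,
$|m_t(\gamma)|^2\le n(\gamma)\sum_\chi|\widehat t(\chi)|^2m_\chi(\gamma)$.
Splitting \eqref{eq:sigma} at $|\gamma|=T:=T_L(\log T_L)^2$, we obtain
\[
\sigma(t)^2\ll\Big(m^*+\frac{T_L(\log(T+2))^2}{T+1}\Big)V(t)\ll m^*V(t).
\]
This proves Theorem~\ref{th:every}.\qed

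\section{General families: proofs of Theorems~\ref{th:var} and~\ref{th:finite}}
\label{s:main}

Put $\ell=\log N$ and $H_*=\delta\ell$, with $\delta$ as in
Proposition~\ref{prop:prob}. Replacing $Y_0$ by $\delta Y_0$, we may assume
$Y_0\le H_*$. For Theorem~\ref{th:var} we take $Y_0=H_*$. We may also assume
that $Y_0$, and hence $N$, is large, since otherwise the exceptional set is
allowed to be all of $\mathcal F_N$. Implied constants depend only on the family
and on $B$; in particular they do not depend on $Y_0$.

Let $\mathcal H$ be the set of numbers $2^{-j}H_*\ge Y_0/2$, with $j\ge0$ an
integer. Outside a subset of proportion $O(Y_0^{-B})$, the bounds
\eqref{eq:good} hold for every $H\in\mathcal H$. Fix such a field $L$ satisfying
GRH.

Write $t=t_0+t_1$, where $t_0$ factors through $G/G_0$ and $t_1\in\mathcal T$.
Put
\[
W_Y=\|t_0\|+\min(Y,\ell)^{1/2}\|t_1\|,\qquad W=\|t_0\|+\ell^{1/2}\|t_1\|,\qquad
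M_Y(g)=\Big(\frac1Y\int_0^Y|g|^2\Big)^{1/2}.
\]

\subsection{Preliminary estimates}

For any Galois number field $F$ of degree at most $|G|$,
\cite[Proposition 6]{Se} gives
\begin{equation}\label{eq:serre}
\log d_F\ll1+\sum_{p\mid d_F}\log p.
\end{equation}
Thus $\log d_L\ll\ell$, and \eqref{eq:count} gives
\begin{equation}\label{eq:first}
\sum_\gamma m(\gamma)w(\gamma)\ll\ell .
\end{equation}

The fixed field $L_0$ satisfies GRH, since $\zeta_L/\zeta_{L_0}$ is entire by
the Aramata--Brauer theorem. Applying \eqref{eq:count}, Lemmas~\ref{lem:gal} and
\ref{lem:explicit}, and Theorem~\ref{th:every}(1) to $L_0$, we get
\begin{equation}\label{eq:fixed}
\sum_\gamma|m_{t_0}(\gamma)|w(\gamma)\ll\|t_0\|,\qquad
\int_U^{U+1}|Z_{t_0}|^2\ll\|t_0\|^2,\qquad \sigma(t_0)\asymp\|t_0\|.
\end{equation}

Next, apply Lemma~\ref{lem:weil} with $H=H_*$ to the character
$\xi\in\mathcal T$ whose $L$-function is $\zeta_L/\zeta_{L_0}$. We have
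$\log A(\xi)\ll H_*$, and the primes dividing $D_L$ contribute
$\ll\beta(H_*)/H_*\ll1$. Adding the contribution $O(\log(|\tau|+2))$ of the
zeros of $\zeta_{L_0}$, we find that
\[
\sum_{|\gamma-\tau|\le1/H_*}m(\gamma)\le\sum_\gamma m(\gamma)\Phi(H_*(\gamma-\tau))
\ll\log(|\tau|+2)+|P_1(\tau)|,
\]
where $P_1$ is formed with $\xi$. By \eqref{eq:good}, the square of the right
side has bounded integral against $w$. Lemmas~\ref{lem:gal} and
\ref{lem:explicit} now yield
\begin{equation}\label{eq:upper}
\sum_\gamma m(\gamma)^2w(\gamma)\ll\ell,\qquad
\frac1Y\int_U^{U+Y}|Z_{t_1}|^2\ll\ell\|t_1\|^2\quad(Y\ge H_*,\ U\in\R).
\end{equation}

On the side of the primes, define
\[
\Theta(y)=e^{-y/2}\sum_{p\le e^y}t_1(s_p(L))\log p .
\]
Let $H\in\mathcal H$, and form $P_2$ and $P_3$ with $t_1$. If the sum defining
$\Theta$ is restricted to $p\le e^H$, its Fourier transform is
$HP_3(\tau)/(\frac12+i\tau)$. By Plancherel's theorem and \eqref{eq:good},
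$\int_0^H|\Theta|^2\ll H^2\|t_1\|^2$. Integration by parts gives
\[
(\tfrac12+i\tau)\int\Theta(y)\phi_2(y/H)e^{-i\tau y}dy
=HP_2(\tau)+\frac1H\int\Theta(y)\phi_2'(y/H)e^{-i\tau y}dy .
\]
By Plancherel again, the last term has norm $O(\|t_1\|)$ in $L^1(-1,1)$. Since
$H$ is large, \eqref{eq:good} gives
\begin{equation}\label{eq:theta}
M_H(\Theta)\ll H^{1/2}\|t_1\|,\qquad \I_H(\Theta)\gg H\|t_1\|
\qquad(H\in\mathcal H).
\end{equation}

In \eqref{eq:explicit} for $t_1$, the higher prime powers contribute
$O(e^{y/2}\|t_1\|)$ and the primes dividing $D_L$ contribute $O(\ell\|t_1\|)$.
Hence, for almost all $y>0$,
\begin{equation}\label{eq:compare}
\Theta(y)-Z_{t_1}(y)\ll\big(1+e^{-y/2}(\ell+|\log y|)\big)\|t_1\|.
\end{equation}
This is $O(\|t_1\|)$ on $[H_*/2,H_*]$, so \eqref{eq:I} gives
$\I_{H_*}(\Theta-Z_{t_1})\ll\ell^{1/2}\|t_1\|$. By \eqref{eq:theta} and
\eqref{eq:I},
\begin{equation}\label{eq:lower}
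\ell\|t_1\|\ll\I_{H_*}(Z_{t_1})\ll\sum_\gamma|m_{t_1}(\gamma)|w(\gamma).
\end{equation}

We can now estimate the conductors. If $\chi\in\Irr(G)$ factors through $G/G_0$,
then $A(\chi)\ll1$. Otherwise, let $F$ be the field cut out by $\chi$. The primes
ramified in $F$ are those dividing $A(\chi)$. Use \eqref{eq:lower} with
$t_1=\chi$, then Lemma~\ref{lem:explicit} and \eqref{eq:count} for $F$, and then
\eqref{eq:serre}. This gives
\[
\ell\ll\log(d_F+2)\ll\log(A(\chi)+2)\le\log(d_L+2)\ll\ell .
\]
It therefore remains to prove that $\sigma(t)\asymp W$, and that
$M_Y(E)\asymp W_Y$ for $Y\ge Y_0$. Here $E(y)=E(y;L/\Q,t)$, extended by zero to
$y<\log2$.

\subsection{Proof of Theorem~\ref{th:var}}

By \eqref{eq:upper} and Lemma~\ref{lem:explicit}, both $\sigma(t_1)$ and
$|m_{t_1}(0)|$ are $\ll\ell^{1/2}\|t_1\|$. Together with \eqref{eq:fixed}, this
shows that
\[
\sigma(t)\ll W\qquad\text{and}\qquad \|t_0\|\ll\sigma(t)+\ell^{1/2}\|t_1\|.
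\]
In \eqref{eq:lower}, write $m_{t_1}=m_t-m_{t_0}$ for $\gamma\ne0$.
Cauchy--Schwarz, \eqref{eq:first} and \eqref{eq:fixed} give
\[
\ell\|t_1\|\ll\ell^{1/2}\sigma(t)+\|t_0\|+\ell^{1/2}\|t_1\|.
\]
Combining the last two displays, we get $W\ll\sigma(t)+\ell^{-1/2}W$. Since
$\ell$ is large, $W\ll\sigma(t)$.\qed

\subsection{Proof of Theorem~\ref{th:finite}}

Let $\mu=|G|^{-1}\sum_gt_0(g^2)$, and put
\[
F_0=Z_{t_0}-\mu,\qquad F=F_0+\Theta .
\]

\emph{Step 1: the upper bound for $F$.} By \eqref{eq:compare},
\begin{equation}\label{eq:compare2}
M_Y(\Theta-Z_{t_1})\ll(1+\ell Y^{-1/2})\|t_1\|.
\end{equation}
For $Y\le H_*$, use \eqref{eq:theta} with the least $H\in\mathcal H$ that is at
least $Y$. For $Y\ge H_*$, use \eqref{eq:upper} and \eqref{eq:compare2}. In both
cases,
\begin{equation}\label{eq:thetaall}
M_Y(\Theta)\ll\min(Y,\ell)^{1/2}\|t_1\|\qquad(Y\ge Y_0/2).
\end{equation}
With \eqref{eq:fixed}, this gives $M_Y(F)\ll W_Y$.

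\emph{Step 2: from $F$ to $E$.} We claim that
\begin{equation}\label{eq:EF}
M_Y(E-F)\ll W_Y/\log Y_0\qquad(Y\ge Y_0).
\end{equation}
Adding or removing one prime $p$ changes $E$ by a function that is supported on
$y\ge\log p$ and has $L^2$ norm $\ll\|t\|p^{-1/2}\log p$. Moreover
$\beta(Y)\ll Y^{1/4}$ for all $Y\ge Y_0$, by \eqref{eq:good} and the bound
$\beta(\infty)\le\beta(H_*)+e^{-H_*/2}\log D_L$. So the primes dividing $D_L$ may
be included or omitted at a cost $O(Y^{-1/4}\|t\|)$ in $M_Y$.

For the fixed field $L_0$, the standard passage from prime powers to primes
under GRH (see the proof of \cite[Corollary 3.17]{FJ}) gives
$E(y;L_0/\Q,t_0)=F_0(y)+O(\|t_0\|/y)$ for almost all $y\ge\log2$. This costs
$O(Y^{-1/2}\|t_0\|)$.

For $t_1$, with the primes dividing $D_L$ omitted, partial summation shows that
the normalized error term is $\Theta+Q$, where
\[
Q(y)=ye^{-y/2}\int_{\log2}^y\Theta(u)\frac{e^{u/2}}{u^2}du
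\ll\int_{\log2}^ye^{-(y-u)/4}\frac{|\Theta(u)|}u\,du .
\]
Apply Young's convolution inequality, and use the trivial bound
$\Theta(u)\ll e^{u/2}\|t_1\|$ for $u\le\log Y$. This gives
$M_Y(Q)\ll\|t_1\|+M_Y(\Theta)/\log Y$. Since $\|t_1\|\le Y_0^{-1/2}W_Y$, the
claim follows from \eqref{eq:thetaall}.

As $Y_0$ is large, it now suffices to prove $M_Y(F)\gg W_Y$ with a constant
independent of $Y_0$.

\emph{Step 3: the lower bound for $Y\ll\ell$.} The quantities $M_Y(F_0)^2$ are
Hermitian forms in $t_0$ on a finite-dimensional space, and they depend only on
$L_0$. As $Y\to\infty$ they converge to a form that is at least $\sigma(t_0)^2$.
By \eqref{eq:fixed}, $M_Y(F_0)\gg\|t_0\|$ for $Y\ge Y_0/2$. With
\eqref{eq:thetaall} we obtain
\begin{equation}\label{eq:reduce}
W_Y\ll M_Y(F)+\min(Y,\ell)^{1/2}\|t_1\|\qquad(Y\ge Y_0/2).
\end{equation}
By \eqref{eq:I} and \eqref{eq:fixed}, $\I_H(F_0)\ll\|t_0\|$. So for
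$H\in\mathcal H$, \eqref{eq:theta} and \eqref{eq:I} give
\[
H\|t_1\|\ll\I_H(F)+\|t_0\|\ll H^{1/2}M_H(F)+\|t_0\|.
\]
Inserting this in \eqref{eq:reduce} gives $W_H\ll M_H(F)+H^{-1/2}W_H$, and hence
$W_H\ll M_H(F)$. The function $Y\mapsto YM_Y(F)^2$ is nondecreasing. Therefore,
for any fixed $R\ge1$,
\[
M_Y(F)\gg_RW_Y\qquad(Y_0\le Y\le R\ell).
\]

\emph{Step 4: the lower bound for $Y\ge R\ell$.} Here $W_Y=W$. Let $1\le S\le R$
be constants to be chosen. The implied constants in this step do not depend on
them. Put $f=F_0+Z_{t_1}=Z_t-\mu$. By \eqref{eq:lower} and \eqref{eq:compare2},
\[
\ell\|t_1\|\ll\I_{H_*}(f)+\|t_0\|,\qquad
M_Y(f-F)\ll(\ell^{-1/2}+R^{-1/2})W .
\]
By \eqref{eq:fixed} and \eqref{eq:upper}, $\int_{jY}^{(j+1)Y}|f|^2\ll YW^2$ for
every $j\ge1$. Apply Lemma~\ref{lem:key} with $\alpha=S/Y\le1/H_*$. Using
\eqref{eq:first}, we get
\[
\I_{H_*}(f)^2\ll\ell\,\frac SY\int_0^\infty|f(y)|^2e^{-2Sy/Y}dy
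\ll\ell S\big(M_Y(f)^2+e^{-2S}W^2\big).
\]
These estimates and \eqref{eq:reduce} give
\[
W\ll S^{1/2}M_Y(F)+S^{1/2}\big(e^{-S}+R^{-1/2}+\ell^{-1/2}\big)W .
\]
Choose $S$ large, and then $R$ large. For large $\ell$ the last term is absorbed
by the left side, and $M_Y(F)\gg W$ follows. Step 3 with this $R$ covers the
remaining values of $Y$.\qed

\section{Explicit families}\label{s:explicit}

\subsection{Admissibility: proof of Proposition~\ref{prop:families}}

(1) Write $T=(T_1,\dots,T_r)$ and $G_0=\Gal(\mathcal L/L_0(T))$. Choose a nonzero
$\Delta\in\Z[T]$ such that the integral closure of $\Z[T][1/\Delta]$ in
$\mathcal L$ is a finite \'etale $G$-cover. By the quantitative Hilbert
irreducibility theorem \cite{Co}, for all but $O(N^{r-1/2}\log N)$ integer points
$a\in[-N,N]^r$ we have $\Delta(a)\ne0$ and the fibre at $a$ is a field $L_a$ with
group $G$.

Set $D_{L_a}=|\Delta(a)|$; in the statement, ``unramified'' refers to this cover,
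that is, to the condition $\Delta(a)\ne0$. The symbol $s_p(L_a)$ depends only on
$a\bmod p$. Let $X_p$ be the symbol of a uniformly chosen point of
$\mathbb F_p^r$. The Chinese remainder theorem gives (F1) with error
$O(q/N+N^{-1/2}\log N)$, so we may take $\kappa=1/3$.

It suffices to check (F2) for large $p$. Then $\Delta$ has $O(p^{r-1})$ zeros in
$\mathbb F_p^r$. Moreover, by the Bertini--Noether theorem, the geometric
components of the cover modulo $p$ are indexed by $G/G_0$, and Frobenius permutes
them through $\varphi_p$. Let $g\in C$. The twist of the cover by $g$ has
$|G|/|C|$ rational points above each point with Frobenius class $C$, and none
above the other points. The number of its geometric components defined over
$\mathbb F_p$ is
\[
\frac{\#\{x\in G:x^{-1}gx\in\varphi_pG_0\}}{|G_0|}
=\frac{|G|}{|C|}\cdot\frac{|C\cap\varphi_pG_0|}{|G_0|}.
\]
By the Lang--Weil estimate \cite{LW}, each of them has $p^r+O(p^{r-1/2})$ rational
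points. This proves (F2).

(2) Take $G_0=G=S_n$, and let $D_L$ be the absolute discriminant of the field of
degree $n$. We use the following count, recorded in \cite[\S2]{CK}; see also
\cite{TT,EPW}. For squarefree $q$, the number of these fields with a prescribed
splitting type at each $p\mid q$ is
\[
c_nN\prod_{p\mid q}\delta_p+O_\varepsilon(q^2N^{199/200+\varepsilon}),
\qquad c_n>0 .
\]
For each $p$, the densities $\delta_p$ of the splitting types sum to $1$. The
unramified type with Frobenius class $C$ has density
$\frac{|C|}{n!}(1+O(1/p))$. This gives (F2). Summing over the at most $q^4$
choices of ramified types gives (F1) for small enough $\kappa$.\qed

\subsection{Hilbert class fields: proof of Theorem~\ref{th:hilbert}}

Write $h=h(d)$. For a class group character $\chi$, let $n_\chi(\gamma)\ge0$ be
the order of the Hecke $L$-function $L(s,\chi)$ at $\frac12+i\gamma$. By
\eqref{eq:sigma} and orthogonality,
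\[
\sum_{\mathfrak a}\sigma^2_{K_d/\Q(\sqrt d),1_{\mathfrak a}}
=\frac1h\sum_\chi\sum_{\gamma\ne0}\frac{n_\chi(\gamma)^2}{\frac14+\gamma^2}.
\]
We must show that this is $\asymp\log|d|$. Each $L(s,\chi)$ has degree $2$ and
conductor $|d|$. By \cite[Lemma 4.3]{FJ},
$\sum_{\gamma\ne0}n_\chi(\gamma)w(\gamma)\asymp\log|d|$. Since
$n_\chi^2\ge n_\chi$, the lower bound follows.

For the upper bound we may take $|d|$ large. By \eqref{eq:count} for
$\Q(\sqrt d)$, the trivial character contributes $O((\log|d|)^2/h)$. This is
$O(\log|d|)$ by Siegel's theorem. For $\chi\ne1$, apply Lemma~\ref{lem:weil} to
the induced character, with $H=\frac14\log|d|$. Lemma~\ref{lem:gal} then gives
\[
\sum_\gamma n_\chi(\gamma)^2w(\gamma)\ll H\Big(1+\int_\R|P_\chi|^2w\Big),\qquad
P_\chi(\tau)=\frac1H\sum_{\mathfrak p}
\frac{\chi(\mathfrak p)\log\mathcal N\mathfrak p}{\mathcal N\mathfrak p^{1/2+i\tau}}
\phi_1\Big(\frac{\log\mathcal N\mathfrak p}H\Big),
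\]
where $\mathfrak p$ runs over the prime ideals of degree one with norm at most
$|d|^{1/4}$.

These prime ideals lie in distinct classes. Indeed, suppose that
$\mathfrak p\overline{\mathfrak q}=(\alpha)$. Then
$\mathcal N\alpha\le|d|^{1/2}<|d|/4$, which forces $\alpha\in\Z$. Taking norms
gives $(\alpha)=\mathfrak p\overline{\mathfrak p}$, so $\mathfrak q=\mathfrak p$.
By orthogonality, therefore,
\[
\sum_\chi|P_\chi(\tau)|^2\ll\frac h{H^2}\sum_{p\le e^H}\frac{(\log p)^2}p\ll h,
\]
and the upper bound follows.\qed

\end{document}
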